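\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title[Finite quot schemes and nested Hilbert schemes]{Finite quot schemes, determinant bundles, and nested Hilbert schemes of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

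\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Bertram, Goller, and Johnson on quot schemes and Le Potier's strange duality. The first equates the expected length of a quot scheme on a del Pezzo surface with the number of sections of a determinant bundle on the Hilbert scheme of $n$ points. We show, for all $n$, that the difference of these numbers is the middle coefficient of an antipalindromic polynomial. The argument is one induction on nested Hilbert schemes, with no computer calculation, torus localization, or Macdonald polynomials. The second theorem says that on $\PP^2$ the quot scheme of a general stable bundle is finite and reduced. We deduce it from one dimension count and generic smoothness.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex del Pezzo surface $S$, a line bundle $L$ on $S$, and integers $n\ge1$ and $r\ge2$. The Chern characters
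\[
e=\big(r,\,-L,\,(n-1)r+\tfrac12L.K_S\big)\qquad\text{and}\qquad f=(1,0,-n)
\]
satisfy $\chi(e,f)=0$. The moduli space of sheaves of class $f$ is the Hilbert scheme $S^{[n]}$, on which $e$ determines a determinant line bundle $\Theta$. Le Potier's strange duality conjecture predicts that $H^0(S^{[n]},\Theta)$ is dual to the analogous space of sections on the moduli space of semistable sheaves of class $e^\vee$.

Bertram, Goller, and Johnson \cite{BGJ} approached the conjecture by adapting the method of Marian and Oprea \cite{MO} for curves. For a vector bundle $V$ of class
\[
v=e+f,
\]
the scheme $\Quot(V,f)$ of quotients of class $f$ has expected dimension zero. Under suitable genericity conditions its points give independent sections of $\Theta$. So one wants to know that there are $h^0(\Theta)$ points, and that the quot scheme really is finite and reduced.

The expected length of $\Quot(V,f)$ has been defined in two ways. In \cite{BGJ} it is the number $y_n$ produced by a multiple point formula, which is available for $n\le7$. In later work of Johnson \cite{J} and Goller--Lin \cite{GL1} it is the Chern number $\int c_{2n}(W^{[n]})$, where $W=V^*$ and $W^{[n]}$ is the tautological bundle on $S^{[n]}$. We treat both.

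\subsection{One point}
The mechanism of our proof is already visible for $n=1$. Here $\Theta=L$ and $\chi(W)=r$, so the $K$-theory class $\gamma=W-\chi(W)\OO_S$ has rank one. Riemann--Roch gives
\[
\chi(L)-c_2(W)=\chi(\gamma),
\]
and the right side is zero because $\chi(\OO_S)=1$. For general $n$, the class $\gamma=W^{[n]}-\chi(W)\OO$ has rank $2n-1$, and the discrepancy is a twisted Euler characteristic of its $(2n-1)$st exterior power. A symmetry forces this to vanish.

\subsection{Any number of points}
For $n\le7$, the following statement contains Theorem A of \cite{BGJ}.

\begin{thmA}
Let $n\ge1$ and $r\ge2$, let $L$ be sufficiently ample, and let $V$ be a vector bundle of class $v$ on $S$. Then $h^0(S^{[n]},\Theta)$ is the expected length of $\Quot(V,f)$, in both senses:
\[
h^0(S^{[n]},\Theta)=\int_{S^{[n]}}c_{2n}\big((V^*)^{[n]}\big),
\]
and for $n\le7$ this number equals $y_n$.
\end{thmA}

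The proof in \cite{BGJ} evaluates $h^0(\Theta)$ by torus localization, evaluates $y_n$ by iterated residues, and compares the answers on a computer. The displayed identity was conjectured for all $n$ in \cite{J}. It follows from the Segre--Verlinde correspondence of G\"ottsche and Mellit \cite{GM}, which is the only earlier proof for all $n$ that we know. They reduce to toric surfaces, obtain a functional equation from identities for Macdonald polynomials, and combine it with regularity properties to analyze five universal power series. Arbesfeld \cite{A} had found symmetries of a similar kind using Donaldson--Thomas theory.

Our Proposition \ref{p:symmetry} is a form of the G\"ottsche--Mellit symmetry. We prove it directly on $S$, by pushing a class forward from a nested Hilbert scheme in two ways. This device is not new. It builds on the recursion of Ellingsrud, G\"ottsche, and Lehn \cite{EGL}, the two $K$-theoretic push-forwards appear in work of Negu\c t \cite{Neg}, and the resulting relations are akin to Nekrasov's $qq$-character identities \cite{Nek}. Li, Liu, and Shi use a cohomological version to prove a blow-up formula \cite[Proposition 4.1]{LLS}. What we add is that, after one particular twist, the recursion visibly preserves antipalindromic polynomials, and that the displayed identity is the vanishing of a middle coefficient. Neither side ever has to be evaluated. The identity is proved in \S\S\ref{s:det}--\ref{s:nested}, and a Bertini argument in \S\ref{s:multiple} identifies the Chern number with $y_n$.

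The second result is Theorem B of \cite{BGJ}.

\begin{thmB}
Let $S=\PP^2$, $n\ge1$, $r\ge2$, and $L=\OO(\lambda)$ with $\lambda\gg0$. For a general stable vector bundle $V$ of class $v$, the scheme $\Quot(V,f)$ is finite and reduced, and all of its quotients are ideal sheaves of $n$ distinct points.
\end{thmB}

Goller and Lin \cite{GL2} have extended this theorem to many other rational surfaces. Our proof, in \S\ref{s:plane}, borrows from \cite[\S5]{BGJ} the resolutions, the incidence variety, and a rank estimate, which we reprove. It then applies generic smoothness. This replaces the construction of a bundle with an isolated quotient, the induction by elementary modifications behind that construction, and the deformation theory of the relative quot scheme. The two proofs combine to give the actual length, recovering a result of \cite{GL2}.

\begin{cor}\label{c:length}
In the situation of Theorem B, $\Quot(V,f)$ consists of exactly $h^0\big((\PP^2)^{[n]},\Theta\big)$ reduced points.
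\end{cor}

\section{Determinant bundles and quot schemes}\label{s:det}

\subsection{Tautological bundles}
Let $\ZZ\subset S^{[k]}\times S$ be the universal subscheme, $\II$ its ideal sheaf, and $q$ the projection to $S^{[k]}$. We usually suppress pull-backs along projections. For a vector bundle $W$ on $S$, put
\[
W^{[k]}=q_*(\OO_\ZZ\otimes W),\qquad D=\det\OO_S^{[k]}.
\]
A line bundle $M$ on $S$ induces one on the symmetric product, whose pull-back to $S^{[k]}$ is denoted $M_k$. We use the standard formulas \cite[\S5, Lemma 5.1]{EGL}
\[
\det W^{[k]}=(\det W)_k\otimes D^{\operatorname{rk}W},\qquad
\omega_{S^{[k]}}=(\omega_S)_k,\qquad
\chi(M_k\otimes D)=\binom{\chi(M)}{k}.
\]
Since $\chi(\omega_S)=1$, the last two formulas and Serre duality give
\begin{equation}\label{e:base}
\sum_{k\ge0}(-z)^k\,\chi(S^{[k]},D^{-1})=1-z.
\end{equation}

The determinant bundle of the introduction is $\Theta=L_n\otimes D^r$. If $\ch V=v$, then $W=V^*$ has rank $r+1$ and determinant $L$. Thus
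\begin{equation}\label{e:numerics}
\Theta=\det W^{[n]}\otimes D^{-1},\qquad \chi(W)=A:=n(r-1)+1,
\end{equation}
the second equality being Riemann--Roch.

\begin{lem}\label{l:vanishing}
If $L$ is sufficiently ample, then $h^0(\Theta)=\chi(\Theta)$.
\end{lem}

\begin{proof}
Fix a line bundle $M$ such that $M^{[n]}$ is globally generated, so that $M_n\otimes D$ is nef. Suppose that $L-rM$ is nef. Then $L-rM-K_S$ is ample, and
\[
\Theta\otimes\omega_{S^{[n]}}^{-1}=(L-rM-K_S)_n\otimes(M_n\otimes D)^r
\]
is nef and big. Kawamata--Viehweg vanishing applies.
\end{proof}

\subsection{The quot scheme as a zero scheme}
Let $W$ be any vector bundle of rank $r+1$, and let $H\subset H^0(W)$ be a subspace of dimension $A$. Write $P(H)$ for the space of lines in $H$. Restriction of sections defines a section of $W^{[k]}\boxtimes\OO(1)$, with zero scheme
\[
P_k=\{\,(Z,[s]) \mid s|_Z=0\,\}\subset S^{[k]}\times P(H).
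\]
For $k=n$ the rank $n(r+1)$ of the bundle equals the dimension $2n+A-1$ of the ambient variety. Integrating the top Chern class gives
\begin{equation}\label{e:euler}
\operatorname{length}P_n=\int_{S^{[n]}}c_{2n}(W^{[n]})\qquad\text{whenever $P_n$ is finite.}
\end{equation}
The next lemma explains why this Chern number is called the expected length of the quot scheme (compare \cite{J,GL1}).

\begin{lem}\label{l:quot}
Let $W=V^*$ and suppose that $H=H^0(W)$ has dimension $A$. If $P_{n+1}$ is empty, then $\Quot(V,f)\cong P_n$, and the quotient corresponding to $(Z,[s])$ is $\II_Z$.
\end{lem}

\begin{proof}
The hypothesis says that the image of every nonzero map $V\to\OO_S$ is an ideal of colength at most $n$. Let $Q$ be a quotient of class $f$, with torsion subsheaf $Q_0$. Then $Q/Q_0\cong\II_Z(-C)$, where $Z$ is finite and $C$ is an effective or zero divisor representing $c_1(Q_0)$. The hypothesis forces $C=0$ and $|Z|\le n$. Hence $Q_0$ has finite length $|Z|-n$, so $Q_0=0$ and $Q=\II_Z$ with $|Z|=n$.

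Since $S^{[n]}$ is the fine moduli space of these sheaves \cite[Example 4.3.6]{HL}, a $T$-point of the quot scheme is a surjection $V_T\to\II_{Z}\otimes M$. Here $Z$ is a $T$-point of $S^{[n]}$ and $M$ is a line bundle on $T$. A map $V_T\to\II_Z\otimes M$ is the same as a map $M^{-1}\to H\otimes\OO_T$ whose composition to $W^{[n]}$ is zero. By the hypothesis, it is surjective exactly when it is nonzero over every point of $T$. These are the $T$-points of $P_n$.
\end{proof}

\section{Nested Hilbert schemes}\label{s:nested}

This section proves the displayed identity in Theorem A. For a smooth projective variety $X$, let $K(X)$ be the Grothendieck ring tensored with $\QQ$. Pull-backs and push-forwards of classes are derived. We write $\Lambda^j$ for exterior powers and $\sigma^j(\alpha)=(-1)^j\Lambda^j(-\alpha)$ for symmetric powers, with $\sigma^j=0$ for $j<0$. We abbreviate $\omega=\omega_S$.

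\subsection{Two projections}
Let $N=S^{[k,k+1]}$ parametrize pairs $Z\subset Z'$ of lengths $k$ and $k+1$. It is smooth of dimension $2k+2$ (Cheah, Tikhomirov; see \cite[\S1]{EGL}). The quotient $\II_Z/\II_{Z'}$ is supported at a point $p$, and is the fiber of a line bundle $\LL$ on $N$. Remembering $(Z,p)$ or $(Z',p)$ gives maps
\[
S^{[k]}\times S\xleftarrow{\ \phi\ }N\xrightarrow{\ \psi\ }S^{[k+1]}\times S.
\]

\begin{lem}\label{l:push}
For $j\ge1$, with $\delta_{j1}$ the Kronecker symbol,
\[
\phi_*\LL^{j-2}=\delta_{j1}+\sigma^{j-2}(\II),\qquad
\psi_*\LL^{j-1}=\delta_{j1}+\omega^{1-j}\sigma^{j}(-\II).
\]
\end{lem}

\begin{proof}
Let $E_1\to E_0$ be a map of vector bundles of ranks $a$ and $b$ on a smooth projective variety, and put $\alpha=E_0-E_1$. Let $\pi$ be the projection from the scheme of invertible quotients of the cokernel. This scheme is the zero locus of $E_1\to\OO(1)$ in $\PP(E_0)$. If it has codimension $a$, then for every integer $t$,
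\begin{equation}\label{e:proj}
\pi_*\OO(t)=\sigma^t(\alpha)+(-1)^{b-a-1}(\det\alpha)^{-1}\sigma^{a-b-t}(\alpha^\vee).
\end{equation}
Indeed, the Koszul complex gives its structure sheaf the class $\sum_i(-1)^i\Lambda^iE_1\otimes\OO(-i)$. The push-forward of $\OO(t-i)$ from $\PP(E_0)$ is
\[
\sigma^{t-i}(E_0)+(-1)^{b-1}(\det E_0)^{-1}\sigma^{i-b-t}(E_0^\vee).
\]
Summing over $i$, with $\Lambda^iE_1=\det E_1\otimes\Lambda^{a-i}E_1^\vee$ in the second term, yields \eqref{e:proj}.

Both $\phi$ and $\psi$ are of this form (see also \cite{ES,Neg}). On each $S^{[k]}\times S$, the ideal $\II$ has rank one, trivial determinant, and a resolution $0\to F_1\to F_0\to\II\to0$ by vector bundles. Enlarging $Z$ at $p$ means choosing a one-dimensional quotient of the fiber of $\II_Z$ at $p$. So $\phi$ identifies $N$ with $\PP(\II)$, with $\OO(1)=\LL$ and $\alpha=\II$.

Shrinking $Z'$ at $p$ means choosing a one-dimensional ideal of $\OO_{Z'}$ supported at $p$. Dually, it means choosing a one-dimensional quotient of the fiber at $p$ of the dualizing module $\omega_{Z'}=\Hom_\CC(\OO_{Z'},\CC)$. The same duality holds in flat families. So $\psi$ identifies $N$ with the projectivization of the relative dualizing sheaf
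\[
\mathcal{E}xt^2(\OO_\ZZ,\omega)=\coker(F_0^\vee\otimes\omega\to F_1^\vee\otimes\omega),
\]
with $\OO(1)=\LL^{-1}$ and $\alpha=-\II^\vee\omega$. This class has rank $-1$ and determinant $\omega^{-1}$.

In both cases the codimension condition is the equality $\dim N=2k+2$. Apply \eqref{e:proj} with $t=j-2$ and $t=1-j$, respectively.
\end{proof}

\subsection{A symmetry}
Fix $m\ge1$. On $S^{[k]}\times S^m$, let $\II_i$ be the pull-back of $\II$ using the $i$th copy of $S$, and let $\pi$ now denote the projection to $S^m$. Consider polynomials $F$ with coefficients in $K(S^m)$ in variables $x_{ij}$, where $1\le i\le m$ and $j\ge1$. Give $x_{ij}$ degree $j$ and the coefficients degree zero. The substitution
\[
x_{ij}=\sigma^j(-\II_i)
\]
turns $F$ into a class $F[k]\in K(S^{[k]}\times S^m)$ for every $k$. The classes $\sigma^j(\II_i)$ are given in this way by homogeneous polynomials of degree $j$, since $\sum\sigma^j(\II_i)t^j$ is the inverse of $\sum\sigma^j(-\II_i)t^j$. By Newton's identities, so are the Adams operations $\Psi^j(\II_i)$. Define
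\[
\langle F\rangle=\sum_{k\ge0}(-z)^k\,\pi_*\big(F[k]\,D^{-1}\big)\ \in K(S^m)[[z]].
\]

\begin{prop}\label{p:symmetry}
If $F$ is homogeneous of degree $d$, then $\langle F\rangle$ is a polynomial in $z$, and
\[
\langle F\rangle(z)=-z^{d+1}\langle F\rangle(1/z).
\]
In particular, if $d=2n-1$, then $\pi_*(F[n]\,D^{-1})=0$.
\end{prop}

\begin{proof}
We use induction on $d$. The case $d=0$ is \eqref{e:base}. For $d>0$, linearity and relabeling reduce us to $F=x_{1j}G$, with $G$ homogeneous of degree $d-j$.

Extend $\phi$ and $\psi$ by the identity to maps
\[
S^{[k]}\times S^m\xleftarrow{\ \phi\ }N\times S^{m-1}\xrightarrow{\ \psi\ }S^{[k+1]}\times S^m
\]
over $S^m$. The point $p$ is the first coordinate, and $\omega$ is pulled back from that factor. Let $\Delta_i\in K(S^m)$ be the pull-back of the class of the diagonal under $(\mathrm{pr}_1,\mathrm{pr}_i)\colon S^m\to S\times S$, where $i=1$ is allowed. On $N\times S$, the quotient of the two universal ideals is $\LL$ tensored with the structure sheaf of the graph of $p$. Hence
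\[
\psi^*(-\II_i)=\phi^*(-\II_i)+\LL\Delta_i,\qquad \psi^*D=\LL\,\phi^*D.
\]
The addition rule $\sigma^l(\alpha+\LL\Delta_i)=\sum_a\LL^a\sigma^a(\Delta_i)\sigma^{l-a}(\alpha)$ now shows that
\[
\psi^*G[k+1]=\sum_{a=0}^{d-j}\LL^a\,\phi^*G_a[k].
\]
Here $G_0=G$, and $G_a$ is homogeneous of degree $d-j-a$ and independent of $k$. Therefore
\[
\LL^{j-1}\,\psi^*\big(G[k+1]\,D^{-1}\big)=\sum_a\LL^{j+a-2}\,\phi^*\big(G_a[k]\,D^{-1}\big).
\]
Push this equation forward to $S^m$, the left side through $\psi$ and the right side through $\phi$. Lemma \ref{l:push} gives
\[
\pi_*\Big((\delta_{j1}G+\omega^{1-j}F)[k+1]\,D^{-1}\Big)=\pi_*\Big((\delta_{j1}G+G')[k]\,D^{-1}\Big),
\]
where $G'=\sum_a\sigma^{j+a-2}(\II_1)\,G_a$ is homogeneous of degree $d-2$, and is zero if $d=1$.

On $S^{[0]}\times S^m$ we have $\II_1=1$ and $\sigma^j(-1)=-\delta_{j1}$, so $(\delta_{j1}G+\omega^{1-j}F)[0]=0$. Multiplying by $(-z)^{k+1}$ and summing over $k\ge0$ thus gives
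\[
-\omega^{1-j}\langle F\rangle=\delta_{j1}(1+z)\langle G\rangle+z\langle G'\rangle.
\]
In a symmetry of the asserted form, multiplication by $1+z$ raises $d$ by one and multiplication by $z$ raises $d$ by two. This completes the induction. For $d=2n-1$, the symmetry says that the coefficient of $z^n$ is its own negative.
\end{proof}

\subsection{The Euler characteristic and the Chern number}

\begin{prop}\label{p:main}
If $V$ has class $v$ and $W=V^*$, then $\chi(\Theta)=\int c_{2n}(W^{[n]})$.
\end{prop}

\begin{proof}
Consider the class
\[
\gamma=W^{[n]}-\chi(W)=-q_*(\II\cdot W)\in K(S^{[n]}).
\]
It has the same Chern classes as $W^{[n]}$, and it has rank $2n-1$ by \eqref{e:numerics}. The rank of $\gamma+1$ equals $\dim S^{[n]}$, so we may compute its characteristic classes with $2n$ formal Chern roots $u_i$. The sum $\sum_{i<2n}(-1)^i\Lambda^i(\gamma+1)$ telescopes to $-\Lambda^{2n-1}\gamma$. Consequently
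\[
c_{2n}(W^{[n]})=\prod_{i=1}^{2n}(1-e^{u_i})=\ch(\det W^{[n]})-\ch(\Lambda^{2n-1}\gamma).
\]
Multiplying by $\ch(D^{-1})\td(S^{[n]})$ and integrating, we obtain
\begin{equation}\label{e:difference}
\chi(\Theta)-\int c_{2n}(W^{[n]})=\chi\big(D^{-1}\Lambda^{2n-1}\gamma\big).
\end{equation}

By Newton's identities, $\Lambda^{2n-1}\gamma$ is a rational linear combination of products $\Psi^{j_1}\gamma\cdots\Psi^{j_m}\gamma$ with $j_1+\dots+j_m=2n-1$. The Chern character identifies $K$ with the rational Chow ring, where $\Psi^j$ acts in codimension $i$ by $j^i$. On cycles we then have $\Psi^jq_*=j^{-2}q_*\Psi^j$. So Grothendieck--Riemann--Roch gives
\[
\Psi^j\gamma=q_*\big(\Psi^j(\II)\,\beta_j\big),
\]
where $\beta_j\in K(S)$ is defined by $\ch(\beta_j)\td(S)=-j^{-2}\Psi^j\big(\ch(W)\td(S)\big)$. The polynomial $F=\prod_{i=1}^m\Psi^{j_i}(\II_i)\,\mathrm{pr}_i^*\beta_{j_i}$ is homogeneous of degree $2n-1$. By the K\"unneth formula and Proposition \ref{p:symmetry},
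\[
\chi\big(D^{-1}\,\Psi^{j_1}\gamma\cdots\Psi^{j_m}\gamma\big)=\chi\big(S^{[n]}\times S^m,\,F[n]\,D^{-1}\big)=0.
\]
Thus the right side of \eqref{e:difference} vanishes.
\end{proof}

Together with Lemma \ref{l:vanishing}, this proves the displayed identity in Theorem A.

\section{Comparison with multiple point formulas}\label{s:multiple}

It remains to see that the two definitions of expected length agree. An \emph{$n$-fold point} of a map $\nu\colon X\to Y$ is a point of $Y$ whose fiber consists of $n$ reduced points. The formula used to define $y_n$ is the following one; we do not need its coefficients.

\begin{thm}[Kazarian \cite{K}, Marangell--Rim\'anyi \cite{MR}]\label{t:multiple}
Fix $n\le7$ and $\ell\ge1$. For admissible maps $\nu\colon X\to Y$ of compact complex manifolds with $\dim Y-\dim X=\ell$, the class of the closure of the set of $n$-fold points is a universal polynomial in the classes $\nu_*c^I(\nu^*T_Y-T_X)$, where $c^I$ runs over monomials in the Chern classes.
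\end{thm}

Admissibility is transversality of the multijets of $\nu$ to the multisingularity classes \cite[\S2.4]{MR}. By Mather's theory \cite{Ma,MN}, it holds when $\nu$ is locally stable. Moreover, a finite map is locally stable if and only if
\begin{equation}\label{e:mather}
T_yY\longrightarrow H^0\big(\coker(d\nu)|_{\nu^{-1}(y)}\big)\quad\text{is surjective for every $y\in Y$.}
\end{equation}
Here $d\nu\colon T_X\to\nu^*T_Y$ is the derivative and $\nu^{-1}(y)$ is the scheme-theoretic fiber.

In \cite{BGJ} the formula is applied to the projection
\[
\nu\colon X=P_1\longrightarrow Y=P(H)
\]
for $W=V^*$ and $H=H^0(W)$. The fiber of $\nu$ over $[s]$ is the zero scheme of $s$. (There $X$ is a curve or a blow-up of $S$ in \S3, and a projective bundle over $S$ in \S4.) Write $W(1)=W\boxtimes\OO(1)$ on $S\times Y$. When $X$ is smooth of codimension $r+1$, its normal bundle is $W(1)$. So $\ell=r-1$ and
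\[
\nu_*c^I(\nu^*T_Y-T_X)=\mathrm{pr}_{Y*}\Big(c_{r+1}\big(W(1)\big)\,c^I\big(W(1)-T_S\big)\Big).
\]
The right side makes sense for every bundle $W$ of rank $r+1$, with $Y=\PP^{A-1}$. Substituting it into the universal polynomial gives a number $y_n(W)$ that depends polynomially on $\ch W$. The expected length in \cite{BGJ} is $y_n=y_n(V^*)$.

\begin{prop}\label{p:compare}
For $n\le7$ and every bundle $W$ of rank $r+1$ on $S$, we have $y_n(W)=\int c_{2n}(W^{[n]})$.
\end{prop}

\begin{proof}
The right side is also polynomial in $\ch W$, by Grothendieck--Riemann--Roch. Since $r+1\ge2$, the map $(L_0,\dots,L_r)\mapsto(\sum L_i,\frac12\sum L_i^2)$ from $(H^2)^{r+1}$ to $H^2\oplus H^4$ is dominant. The $n$-very ample classes are Zariski dense in $H^2$. We may therefore assume that $W$ is a sum of $n$-very ample line bundles. Then $H^0(W)\to H^0(W|_Z)$ is surjective whenever $|Z|\le n+1$.

Choose a general inclusion $H=\CC^A\to H^0(W)$. For $k\le n+1$, the sections coming from $\Hom(H,H^0(W))$ generate $W^{[k]}\boxtimes\OO(1)$. By Bertini's theorem, $X=P_1$ is smooth of codimension $r+1$, the scheme $P_{n+1}$ is empty, and $P_n$ is finite, reduced, and lies over reduced subschemes. So every fiber of $\nu$ has length at most $n$, and the fibers of length $n$ are reduced. By \eqref{e:euler}, the number of $n$-fold points is $\int c_{2n}(W^{[n]})$. To apply Theorem \ref{t:multiple}, it only remains to check \eqref{e:mather}.

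Every non-reduced fiber has length at most $6$, and there are only finitely many commutative $\CC$-algebras of dimension at most $6$ up to isomorphism \cite{P}. So the fibers belong to a finite list of abstract schemes $Z_0$, independent of $H$. For each $Z_0$, the closed embeddings $\iota\colon Z_0\to S$ form a smooth variety $E$ with tangent spaces $H^0(\iota^*T_S)$. By Bertini again, we may assume that the section $(\iota,[s])\mapsto\iota^*s$ on $E\times Y$ is transverse to zero. When $Z=\iota(Z_0)$ is the zero scheme of $s$, this says that
\[
H|_Z+ds\big(H^0(T_S|_Z)\big)=H^0(W|_Z).
\]
The normal bundle sequence of $X\subset S\times Y$ identifies $\coker(d\nu)$ with the cokernel of $ds\colon T_S|_X\to W(1)|_X$. Hence the last equation is \eqref{e:mather}.
\end{proof}

This completes the proof of Theorem A.

\section{General bundles on $\PP^2$}\label{s:plane}

Let $S=\PP^2$ and $L=\OO(\lambda)$. Call a vector bundle $V$ of class $v$ \emph{good} if $h^1(V^*)=h^2(V^*)=0$ and the schemes $P_k$ formed with $H=H^0(V^*)$ have these properties: $P_{n+1}$ is empty, and $P_n$ is finite, reduced, and lies over reduced subschemes. By Lemma \ref{l:quot}, a good bundle satisfies the conclusion of Theorem B. We first find good bundles among kernels of matrices, and then pass to stable bundles.

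\subsection{An incidence variety}
Recall that $A=n(r-1)+1$, and put
\[
B=\lambda-2(n-1)r+2n,\qquad C=\lambda-(n-1)r+n.
\]
Then $A+B-C=r+1$, and $C-B$ does not depend on $\lambda$. Let
\[
R=\Hom\big(\OO^A\oplus\OO(1)^B,\ \OO(2)^C\big).
\]
A general $\mu\in R$ is surjective, since the sheaf of homomorphisms is globally generated and rank drops in codimension $r+2>2$. Its kernel $V_\mu$ is a bundle of class $v$, and there is an exact sequence
\begin{equation}\label{e:res}
0\to\OO(-2)^C\to\OO^A\oplus\OO(-1)^B\to V_\mu^*\to0.
\end{equation}
In particular $H^0(V_\mu^*)=\CC^A$, and the higher cohomology of $V_\mu^*$ vanishes.

\begin{prop}\label{p:good}
For $\lambda\gg0$ and general $\mu\in R$, the bundle $V_\mu$ is good.
\end{prop}

\begin{proof}
For $k\in\{n,n+1\}$, consider tuples $(\mu,Z,s,g)$ with
\[
\mu\in R,\quad Z\in S^{[k]},\quad 0\ne s\colon\OO^A\oplus\OO(1)^B\to\OO,\quad g\colon\OO(2)^C\to\OO_Z.
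\]
Note that $s$ is just a nonzero vector in $\CC^A$. Let $J_k$ be the scheme of tuples satisfying $g\mu=s|_Z$. The group $\CC^*$ acts freely on it by scaling $(s,g)$. Taking tautological bundles preserves the exactness of \eqref{e:res}. Hence the fiber of $J_k$ over a surjective $\mu$ is, as a scheme, a $\CC^*$-bundle over the scheme $P_k$ of $V_\mu$.

Given a point of $J_k$, trivialize $\OO(1)|_Z$ by a linear form $x$ that vanishes nowhere on $Z$. The components of $g$ span a subspace $U\subset H^0(\OO_Z)$. Its dimension $j$ does not depend on $x$.

\emph{The locus $j<k$.} Let $U'\supset U$ be the span of the products $uy/x$, with $u\in U$ and $y$ a linear form. The functions $y/x$ generate the algebra $H^0(\OO_Z)$, so $U'=U$ would make $U$ a proper ideal. This is impossible, because $g\mu=s|_Z$ forces $g$ to be surjective. Thus $\dim U'\ge j+1$. Each of the $B$ columns of linear forms in $\mu$ lies in the kernel of a linear map with image $U'$, which imposes at least $(j+1)B$ conditions on $\mu$. The triples $(Z,s,g)$ with a given $j$ depend on at most $2k+A+j(k-j)+jC$ parameters. So this part of $J_k$ has dimension at most
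\[
\dim R+2k+A+j(k-j)+j(C-B)-B.
\]
For $\lambda\gg0$ this is less than $\dim R$, so the locus misses the general fiber of $J_k\to R$.

\emph{The open locus $J_k^\circ$ where $j=k$.} Here $\mu\mapsto g\mu$ maps $R$ onto the space $\Hom(\OO^A\oplus\OO(1)^B,\OO_Z)$. Therefore $J_k^\circ$ is an affine bundle over the smooth irreducible variety of triples $(Z,s,g)$ with $j=k$. It is smooth and irreducible, and
\[
\dim J_k^\circ=\dim R+2k+A+kC-k(A+B)=\dim R+1+(n-k)(r-1).
\]
A $\CC^*$-invariant subvariety of dimension at most $\dim R$ cannot dominate $R$. This applies to $J_{n+1}^\circ$, since $r\ge2$. It also applies to the proper closed subset of $J_n^\circ$ where $Z$ is non-reduced. Finally, by generic smoothness, the general fiber of $J_n^\circ\to R$ is empty or smooth of dimension one. So $P_n$ is finite and reduced, and $V_\mu$ is good.
\end{proof}

\subsection{Passing to stable bundles}
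A torsion-free sheaf $V$ on $\PP^2$ is \emph{prioritary} if $\Ext^2(V,V(-1))=0$, or equivalently if $\Hom(V,V(-2))=0$. Stable sheaves are prioritary.

\begin{thm}[Hirschowitz--Laszlo \cite{HiL}]\label{t:irreducible}
The stack of prioritary sheaves on $\PP^2$ with a fixed Chern character is irreducible when it is nonempty.
\end{thm}

\begin{proof}[Proof of Theorem B]
Being good is an open condition in flat families. Indeed, local freeness and the vanishing of $h^1(V^*)$ and $h^2(V^*)$ are open. Where they hold, the spaces $H^0(V^*)$ form a vector bundle, and the $P_k$ are the fibers of schemes $\mathcal P_k$ proper over the base. The bundles that are not good then form the union of the images of three closed sets: all of $\mathcal P_{n+1}$, the support of the relative differentials of $\mathcal P_n$, and the locus in $\mathcal P_n$ where $Z$ is non-reduced.

By \eqref{e:res}, the bundle $V_\mu^*$ is a quotient of $\OO^A\oplus\OO(-1)^B$ and has $H^0(V_\mu^*(-1))=0$. Hence $\Hom(V_\mu,V_\mu(-2))=\Hom(V_\mu^*,V_\mu^*(-2))=0$, and $V_\mu$ is prioritary. By Proposition \ref{p:good} and Theorem \ref{t:irreducible}, good bundles are open and dense among prioritary sheaves of class $v$. They are therefore open and dense in the open substack of stable sheaves. Lemma \ref{l:quot} finishes the proof.
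\end{proof}

\begin{proof}[Proof of Corollary \ref{c:length}]
For good $V$, Lemma \ref{l:quot} and \eqref{e:euler} show that $\Quot(V,f)$ has length $\int c_{2n}((V^*)^{[n]})$. This is $h^0(\Theta)$ by Theorem A.
\end{proof}

\section{Concluding remarks}

The del Pezzo hypothesis enters the proof of Proposition \ref{p:symmetry} only through $\chi(\OO_S)=1$. On an arbitrary smooth projective surface one has $\langle1\rangle=(1-z)^{\chi(\OO_S)}$. The same recursion then shows that $\langle F\rangle/\langle1\rangle$ is a polynomial $Q$ with $Q(z)=z^dQ(1/z)$. This gives a geometric source for the palindromic polynomials in \cite{GM}.

The bound $n\le7$ appears only in \S\ref{s:multiple}, which is not needed for Theorem B or Corollary \ref{c:length}. We have not proved that the quot scheme of a general stable bundle is finite and reduced on surfaces other than $\PP^2$. For such results, and for the deduction that the strange duality map is injective, see \cite{GL2}. Our arguments say nothing about its surjectivity.

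\end{document}
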